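\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cfr}{C_{\rm fr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title[Projectional CDA without adapted coverings]
{Projectional Continuous Data Assimilation on the Torus:
A Short Proof without Adapted Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

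\begin{document}

\begin{abstract}
We give a short proof of Gantumur's synchronization theorem for the periodic
two-dimensional Navier--Stokes equations nudged by one scalar projection
\(u\cdot m\) of the velocity. The original proof straightens the flow of
\(m^\perp\) on a finite cover of the torus and applies weighted logarithmic
trilinear inequalities there. Ours uses one pointwise divergence identity and
one Fourier truncation at a fixed frequency. It shows that the covering
hypothesis is unnecessary: the theorem holds for every Lipschitz unit field
with small shear defect, with a gain threshold of the same logarithmic form
and with numerical constants independent of \(m\). The versions for coarse
observations and for the \(H^1\)-norm follow in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

In continuous data assimilation, a model is steered toward an unknown solution
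by a feedback term built from measurements of that solution. Azouani, Olson,
and Titi \cite{AOT} proved that coarse measurements of the velocity suffice for
the two-dimensional Navier--Stokes equations. Farhat, Lunasin, and Titi
\cite{FLT} reduced the data to one Cartesian component. Gantumur \cite{G}
recently allowed the measured direction to vary in space, so that the data are
the values of \(u\cdot m\) for a given unit vector field \(m\) on the torus.

Let \(u\) be the reference solution and \(v\) the nudged one, and put
\(e=v-u\) and \(r=e\cdot m\). With viscosity \(\nu\) and gain \(\mu\), the
error obeys
\[
  \frac12\frac{d}{dt}\|e\|_2^2+\nu\|\nabla e\|_2^2+\mu\|r\|_2^2
  =-\int_{\T^2}(e\cdot\nabla u)\cdot e\,dx .
\]
The difficulty is that \(r\) may vanish for nonzero solenoidal \(e\), in which
case \(m\) is called \emph{resonant}. The main convergence theorem of
\cite[Theorem~5.2]{G} nevertheless gives exponential decay of \(e\) for gains
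above an explicit logarithmic threshold. It has two hypotheses on \(m\). A
vector field \(\mathcal A_m\), the \emph{shear defect}, must be small. In
addition, \(m\in W^{2,\infty}\) must admit a \emph{controlled adapted
covering}, a finite cover of the torus on which the orbits of \(m^\perp\)
become coordinate circles.

The proof in \cite{G}, the only one we know for variable \(m\), expands the
nonlinear term in a moving frame and pulls the result back to the cover. It
extends the logarithmic trilinear inequality quoted in \cite{FLT} to weighted
integrands of nonzero mean, and compares norms and logarithmic factors on the
two tori. A separate optimization lemma then removes the logarithm of the
unknown error.

We replace these steps by two elementary lemmas. The first bounds the
nonlinear integrand \emph{pointwise}, up to a divergence. Apart from a defect
term, only the products \(re\) and \(ru\) remain to be estimated in \(L^2\), so
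there are no weights to differentiate and no coordinates to choose. The second
estimates these products by a Fourier truncation whose frequency depends only
on \(\nu\) and on the size of \(u\). The logarithm is then a constant, and
Young's inequality finishes the proof. The resulting
Theorem~\ref{thm:main} contains \cite[Theorem~5.2]{G} and applies also to
resonant fields with no adapted covering, which were left open there.

Both lemmas have antecedents. The cancellation in the first was found for
constant \(m\) in \cite{FLT}, by two integrations by parts. For variable \(m\)
it appears in integrated form in \cite[Lemma~4.3]{G}, to which the shear defect
is also due. The truncation is the device of Brezis and Gallouet \cite{BG}, and
our product estimate is a close relative of Titi's logarithmic inequalities
\cite{Titi}. Our contribution is to combine these ideas so that the geometry
and the optimization drop out. All estimates needed for the main theorem are
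proved below.

Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:compat} proves
the nonlinear estimate, and Section~\ref{sec:conv} deduces the main theorem.
The other synchronization theorems of \cite{G} are recovered in
Section~\ref{sec:other}, by the short arguments of that paper, and in
Section~\ref{sec:upgrade}, by a shortened one. Section~\ref{sec:concluding}
contains closing comments.

\section{Preliminaries and projectional observations}
\label{sec:setting}

\subsection{Periodic functional setting}

Let \(\T^2=(\R/2\pi\Z)^2\). We write \(|\cdot|\) for the pointwise Euclidean
norm, \(\|\cdot\|_p\) for the norm of \(L^p(\T^2)\), and
\(\|z\|_{H^1}^2=\|z\|_2^2+\|\nabla z\|_2^2\). Let \(H\) be the space of
divergence-free \(L^2\) vector fields of mean zero, \(P_\sigma\) the orthogonal
projection onto \(H\), and \(V=H\cap H^1\). Put \(A=-\Delta\) on
\(D(A)=H\cap H^2\), and
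\[
  B(y,z)=P_\sigma(y\cdot\nabla z),
  \qquad
  b(y,z,z')=\int_{\T^2}(y\cdot\nabla z)\cdot z'\,dx .
\]

For \(z\in H^1\) of mean zero, with values in any Euclidean space, the
inequalities of Poincar\'e and Ladyzhenskaya hold with constant one:
\begin{equation}
\label{eq:lady}
  \|z\|_2\le\|\nabla z\|_2,
  \qquad
  \|z\|_4^2\le\|z\|_2\|\nabla z\|_2\le\|\nabla z\|_2^2 .
\end{equation}
The first is clear from Fourier series; thus the constant \(\lambda_1\) of
\cite{G} equals \(1\). For the second, let \(z\) be smooth. On a circle, the
maximum of \(|z|^2\) is at most its mean plus half its total variation. Hence
\(G_j:=\int\max_{x_j}|z|^2\,dx_{3-j}\) is at most
\(\frac1{2\pi}\|z\|_2^2+\|z\|_2\|\partial_jz\|_2\). Since
\(\|z\|_4^4\le G_1G_2\), we get, whatever the mean of \(z\),
\begin{equation}
\label{eq:lady-general}
  \|z\|_4^2\le\tfrac12(G_1+G_2)
  \le\|z\|_2\Bigl(\tfrac1{2\pi}\|z\|_2+\tfrac1{\sqrt2}\|\nabla z\|_2\Bigr).
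\end{equation}
This extends to \(H^1\) by density, and \(\frac1{2\pi}+\frac1{\sqrt2}<1\).

\subsection{The nudged system and its error identity}

Fix \(\nu>0\), \(f\in H\), and a measurable time-independent unit vector field
\(m\). The reference solution and the nudged solution satisfy
\begin{align}
  u_t+\nu Au+B(u,u)&=f,
  \label{eq:NSE}\\
  v_t+\nu Av+B(v,v)&=f-\mu P_\sigma\bigl[m\,I\bigl((v-u)\cdot m\bigr)\bigr],
  \label{eq:nudged}
\end{align}
where \(\mu\ge0\) and \(I\) is a bounded linear operator on \(L^2(\T^2)\). The
observations are \emph{exact} when \(I\) is the identity. Throughout, solutions
are strong: for each \(T\) they lie in \(C([0,T];V)\cap L^2(0,T;D(A))\) and have
time derivative in \(L^2(0,T;H)\). Existence and uniqueness are standard
(see \cite[Appendix~A]{G}) and play no part in the proofs. We fix \(t_0\ge0\)
and assume that
\begin{equation}
\label{eq:bounds}
  U_0:=\esssup_{t\ge t_0}\|u(t)\|_2<\infty,
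  \qquad
  U_1:=\esssup_{t\ge t_0}\|\nabla u(t)\|_2<\infty .
\end{equation}

With \(e=v-u\) and \(r=e\cdot m\), the difference of the two equations is
\begin{equation}
\label{eq:error}
  e_t+\nu Ae+B(e,u)+B(v,e)=-\mu P_\sigma(m\,Ir).
\end{equation}
Since \(b(v,e,e)=0\), pairing with \(e\) gives, for almost every \(t\),
\begin{equation}
\label{eq:energy}
  \frac12\frac{d}{dt}\|e\|_2^2+\nu\|\nabla e\|_2^2+\mu(Ir,r)_{L^2}=-b(e,u,e).
\end{equation}

\section{Nonlinear compatibility for Lipschitz projection fields}
\label{sec:compat}

In this section \(m\) is any Lipschitz unit field. Put \(n=(-m_2,m_1)\),
\(D_m=m\cdot\nabla\), and \(D_n=n\cdot\nabla\). The shear defect of \cite{G} is
\[
  \mathcal A_m:=D_nn-(\nabla\cdot n)\,n .
\]
As \(m\) has unit length, \(\partial_jm=a_jn\) and \(\partial_jn=-a_jm\) for
some bounded field \(a=(a_1,a_2)\). Therefore
\(\mathcal A_m=(a\cdot m)n-(a\cdot n)m\), and
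\begin{equation}
\label{eq:defect}
  |\mathcal A_m|=|a|=|\nabla m|=|\nabla n|
  \qquad\text{almost everywhere}.
\end{equation}

\subsection{A divergence identity}

\begin{lemma}[Reduction to two products]
\label{lem:identity}
For \(e,u\in V\) and \(r=e\cdot m\),
\begin{equation}
\label{eq:reduction}
  |b(e,u,e)|
  \le4\|re\|_2\|\nabla u\|_2+2\|ru\|_2\|\nabla e\|_2
  +5\|\mathcal A_m\|_\infty\|u\|_2\|e\|_4^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous on \(V\times V\), so we may take \(e,u\) smooth. Put
\(w=e\cdot n\) and \(\varphi=u\cdot n\). From \(e=rm+wn\) we have
\[
  (e\cdot\nabla u)\cdot e
  =r\,(D_mu\cdot e+w\,D_nu\cdot m)+w^2(D_n\varphi-u\cdot D_nn).
\]
By the product rule, \(w^2D_n\varphi=2wD_n(w\varphi)-D_n(w^2\varphi)\).
Moreover,
\[
  wD_n(w\varphi)=\nabla\cdot(w\varphi\,e)-rD_m(w\varphi),
  \qquad
  D_n(w^2\varphi)=\nabla\cdot(w^2\varphi\,n)-w^2\varphi\,\nabla\cdot n,
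\]
the first because \(\nabla\cdot e=0\). Substitution gives
\begin{equation}
\label{eq:identity}
  (e\cdot\nabla u)\cdot e
  =\nabla\cdot(2w\varphi\,e-w^2\varphi\,n)+r\rho-w^2\,u\cdot\mathcal A_m,
\end{equation}
where \(\rho=D_mu\cdot e+w\,D_nu\cdot m-2D_m(w\varphi)\). By \eqref{eq:defect},
\(|\nabla w|\le|\nabla e|+|\mathcal A_m||e|\) and
\(|\nabla\varphi|\le|\nabla u|+|\mathcal A_m||u|\), whence
\[
  |\rho|\le4|e||\nabla u|+2|u||\nabla e|+4|\mathcal A_m||u||e| .
\]
The divergence in \eqref{eq:identity} is that of a periodic Lipschitz field and
has integral zero. Since \(|r|,|w|\le|e|\), the Cauchy--Schwarz inequality now
gives \eqref{eq:reduction}.
\end{proof}

\subsection{Truncation at a fixed frequency}

\begin{lemma}[Product estimate]
\label{lem:product}
For \(z\in V\), \(r\in L^4(\T^2)\), and every real \(N\ge1\),
\[
  \|rz\|_2\le\|\nabla z\|_2
  \Bigl(\tfrac12(1+\log N)^{1/2}\|r\|_2+N^{-1/2}\|r\|_4\Bigr).
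\]
\end{lemma}

\begin{proof}
Write \(z=\sum_{k\ne0}z_k\exp(ik\cdot x)=z^\flat+z^\sharp\), where \(z^\flat\)
collects the modes with \(\max(|k_1|,|k_2|)\le N\). There are \(8j\) modes with
\(\max(|k_1|,|k_2|)=j\), and \(\|\nabla z\|_2^2=4\pi^2\sum|k|^2|z_k|^2\). By the
Cauchy--Schwarz inequality,
\[
  \|z^\flat\|_\infty^2
  \le\frac{\|\nabla z\|_2^2}{4\pi^2}\sum_{1\le j\le N}\frac{8j}{j^2}
  \le\frac{1+\log N}{4}\,\|\nabla z\|_2^2 .
\]
By \eqref{eq:lady},
\(\|z^\sharp\|_4^2\le\|z^\sharp\|_2\|\nabla z^\sharp\|_2
\le N^{-1}\|\nabla z\|_2^2\). Finally,
\(\|rz\|_2\le\|r\|_2\|z^\flat\|_\infty+\|r\|_4\|z^\sharp\|_4\).
\end{proof}

\subsection{The compatibility estimate}

Define
\begin{equation}
\label{eq:kappa}
  \kappa_*:=\frac{18\,U_1^2}{\nu}
  \left[1+\log\left(1+\frac{48^2\,U_1^2}{\nu^2}\right)\right].
\end{equation}

\begin{proposition}[Nonlinear compatibility]
\label{prop:compat}
Let \(u\in V\) satisfy \(\|u\|_2\le U_0\) and \(\|\nabla u\|_2\le U_1\), and
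suppose that \(U_0\|\mathcal A_m\|_\infty\le\nu/20\). Then, with
\(\kappa=\kappa_*\),
\begin{equation}
\label{eq:compat}
  |b(e,u,e)|\le\frac\nu2\|\nabla e\|_2^2+\kappa\|e\cdot m\|_2^2
  \qquad\text{for all }e\in V.
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma~\ref{lem:product}, with \(z=e\) and with \(z=u\), into
\eqref{eq:reduction}. Using \eqref{eq:lady}, we get
\begin{equation}
\label{eq:anyN}
\begin{split}
  |b(e,u,e)|
  &\le5\|\mathcal A_m\|_\infty\|u\|_2\|\nabla e\|_2^2\\
  &\quad+\|\nabla u\|_2\|\nabla e\|_2
  \Bigl(6N^{-1/2}\|r\|_4+3(1+\log N)^{1/2}\|r\|_2\Bigr).
\end{split}
\end{equation}
The first term is at most \(\frac\nu4\|\nabla e\|_2^2\). Choose
\(N=1+(48U_1/\nu)^2\). Since \(\|r\|_4\le\|e\|_4\le\|\nabla e\|_2\), the term
containing \(\|r\|_4\) is at most \(\frac\nu8\|\nabla e\|_2^2\). By Young's
inequality, the last term is at most
\(\frac\nu8\|\nabla e\|_2^2+\kappa_*\|r\|_2^2\).
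\end{proof}

\section{Exact synchronization for Lipschitz projection fields}
\label{sec:conv}

\subsection{Main convergence theorem}

\begin{theorem}[Synchronization under a small shear defect]
\label{thm:main}
Let \(u\) be a strong solution of \eqref{eq:NSE} satisfying \eqref{eq:bounds},
and let \(m\) be a Lipschitz unit field. Assume that
\[
  U_0\|\mathcal A_m\|_\infty\le\frac{\nu}{20},
  \qquad
  \mu\ge\kappa_* .
\]
Then every strong solution \(v\) of \eqref{eq:nudged} with exact observations
satisfies
\begin{equation}
\label{eq:decay}
  \|v(t)-u(t)\|_2^2\le\exp\bigl(-\nu(t-t_0)\bigr)\|v(t_0)-u(t_0)\|_2^2,
  \qquad t\ge t_0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:compat},
\(\frac{d}{dt}\|e\|_2^2+\nu\|\nabla e\|_2^2\le2(\kappa_*-\mu)\|r\|_2^2\le0\)
for almost every \(t\ge t_0\). Apply the inequalities of Poincar\'e and
Gronwall.
\end{proof}

\subsection{Comparison with the regular resonant theorem}

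The statement in \cite{G} involves two constants. One is a constant \(\Cfr\)
for which
\begin{equation}
\label{eq:frame}
  \|e\cdot m\|_{H^1}^2\le\Cfr\|\nabla e\|_2^2,
  \qquad e\in V .
\end{equation}
It exists for every Lipschitz \(m\), by the product rule. Summing
\eqref{eq:frame} over the four fields \((\cos x_2,0)\), \((\sin x_2,0)\),
\((0,\cos x_1)\), \((0,\sin x_1)\) gives
\(8\pi^2+\|\nabla m\|_2^2\le8\pi^2\Cfr\), so \(\Cfr\ge1\). The other is an
unspecified constant \(K_m\), which in \cite{G} depends on the covering and on
\(\|m\|_{W^{2,\infty}}\). We can take it to be absolute.

\begin{corollary}[Theorem~5.2 of \cite{G}]
\label{cor:G}
Let \(K_m=576\), or any larger number. Let \(u\) be as in
Theorem~\ref{thm:main}, let \(m\) be a Lipschitz unit field, and put
\[
  A_*=\frac{2K_m}{\nu}U_1^2,
  \qquad
  B_*=A_*\left[1+\log\left(1+\frac{2\Cfr A_*}{\nu}\right)\right].
\]
If \(K_mU_0\|\mathcal A_m\|_\infty\le\nu/4\) and \(\mu\ge B_*/2\), then
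\eqref{eq:decay} holds for exact observations.
\end{corollary}

\begin{proof}
We have \(4K_m\ge20\), \(K_m\ge18\), and \(4\Cfr K_m\ge48^2\). The first
inequality gives the defect condition of Theorem~\ref{thm:main}, and the other
two give \(B_*/2\ge\kappa_*\).
\end{proof}

The original theorem assumes in addition that \(m\in W^{2,\infty}\) admits a
controlled adapted covering, and it gives the rate \(\nu/2\) in place of
\(\nu\).

\begin{remark}[The constant \(K_m\)]
In \cite{G}, \(K_m\) is introduced through the estimates of Theorem~4.6 and
Corollary~4.8. The value \(576\) is admissible there too. Indeed, for
\(r\not\equiv0\) take \(N=\|r\|_{H^1}/\|r\|_2\) in \eqref{eq:anyN}. Then
\(N^{-1/2}\|r\|_4\le\|r\|_2\) by \eqref{eq:lady-general}, so
\[
  |b(e,u,e)|\le5\|\mathcal A_m\|_\infty\|u\|_2\|\nabla e\|_2^2
  +9\|\nabla u\|_2\|\nabla e\|_2\|r\|_2\bigl(1+\log(1+N^2)\bigr)^{1/2}.
\]
For \(r\equiv0\), only the first term is present. Those estimates follow by
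Young's inequality.
\end{remark}

\begin{example}[A resonant field with no adapted covering]
Let \(\theta\colon\R/2\pi\Z\to[0,1]\) be smooth and vanish on an interval
\(J\), but not identically. For \(0<\varepsilon\le1\), put
\(m=(\cos\varepsilon\theta(x_1),-\sin\varepsilon\theta(x_1))\). This field is
resonant, since \((0,\psi(x_1))\cdot m=0\) for every mean-zero \(\psi\)
supported in \(J\). Along an orbit of
\(n=(\sin\varepsilon\theta,\cos\varepsilon\theta)\) that starts where
\(\theta>0\), the coordinate \(x_1\) increases strictly and never reaches a zero
of \(\theta\). Such an orbit is not closed, so no adapted covering exists. As
\(\|\mathcal A_m\|_\infty=\varepsilon\|\theta'\|_\infty\),
Theorem~\ref{thm:main} applies for small \(\varepsilon\).
\end{example}

\section{Kernel-free and Type-I observations}
\label{sec:other}

The remaining \(L^2\) theorems of \cite{G} can be organized around
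\eqref{eq:compat}. The two arguments in this section are those of
\cite[Sections~6 and~7]{G}, and are included to make the account complete.

\subsection{Exact synchronization in the kernel-free regime}

A measurable unit field \(m\) is \emph{kernel-free} if \(e=0\) is the only
element of \(H\) with \(e\cdot m=0\). In that case, for each \(\eta>0\) there is
\(C_\eta\) such that
\begin{equation}
\label{eq:observability}
  \|e\|_2^2\le C_\eta\|e\cdot m\|_2^2+\eta\|\nabla e\|_2^2,
  \qquad e\in V .
\end{equation}
Otherwise there would be \(e_j\in V\) with \(\|e_j\|_2=1\) and
\(j\|e_j\cdot m\|_2^2+\eta\|\nabla e_j\|_2^2<1\). By Rellich's theorem, a
subsequence would converge in \(H\) to some \(e\ne0\) with \(e\cdot m=0\).

Let \(C_{\rm nl}\) be a constant such that, on \(V\times V\),
\begin{equation}
\label{eq:standard}
  |b(e,u,e)|\le\frac\nu4\|\nabla e\|_2^2
  +\frac{C_{\rm nl}}{\nu}\|\nabla u\|_2^2\|e\|_2^2 .
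\end{equation}
By \eqref{eq:lady}, \(C_{\rm nl}=1\) will do. Put
\(\Lambda_*=C_{\rm nl}U_1^2/\nu\), and fix \(\eta>0\) with
\(\Lambda_*\eta\le\nu/4\).

\begin{theorem}[Theorem~6.2 of \cite{G}]
\label{thm:kernel-free}
If \(m\) is kernel-free, then \eqref{eq:compat} holds for \(u=u(t)\), for almost
every \(t\ge t_0\), with \(\kappa=\Lambda_*C_\eta\). For exact observations and
\(\mu\ge\Lambda_*C_\eta\), the estimate \eqref{eq:decay} holds.
\end{theorem}

\begin{proof}
Insert \eqref{eq:observability} into \eqref{eq:standard}, and repeat the proof
of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Type-I synchronization}

An operator \(I=I_h\) is of \emph{Type~I} if
\(\|I_h\phi\|_2\le c_0\|\phi\|_2\) on \(L^2\) and
\(\|\phi-I_h\phi\|_2\le c_1h\|\nabla\phi\|_2\) on \(H^1\).

\begin{theorem}[Type-I synchronization]
\label{thm:coarse}
Let \(m\) be a Lipschitz unit field, let \(I=I_h\) be of Type~I, and suppose
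that \eqref{eq:compat} holds for \(u=u(t)\), for almost every \(t\ge t_0\). If
\(\mu\ge2\kappa\) and \(c_1^2\Cfr\,\mu h^2\le\nu/4\), then \eqref{eq:decay}
holds with the rate \(3\nu/4\) in place of \(\nu\).
\end{theorem}

\begin{proof}
By \eqref{eq:frame} and Young's inequality,
\[
  2(I_hr,r)_{L^2}\ge2\|r\|_2^2-2c_1h\|\nabla r\|_2\|r\|_2
  \ge\|r\|_2^2-c_1^2\Cfr h^2\|\nabla e\|_2^2 .
\]
Hence \eqref{eq:energy} and \eqref{eq:compat} give
\(\frac{d}{dt}\|e\|_2^2+\frac{3\nu}4\|\nabla e\|_2^2
\le(2\kappa-\mu)\|r\|_2^2\le0\).
\end{proof}

The choice \(\kappa=\kappa_*\) yields \cite[Theorem~7.2]{G} with \(K_m=576\) and
without a covering, because the gain required there is at least
\(B_*\ge2\kappa_*\). The choice \(\kappa=\Lambda_*C_\eta\) yields
\cite[Theorem~7.4]{G}.

\section{Parabolic upgrade from \texorpdfstring{\(L^2\)}{L2} to
\texorpdfstring{\(H^1\)}{H1} synchronization}
\label{sec:upgrade}

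We use two standard facts about periodic fields \(e\in D(A)\), found in
\cite{FMRT}: the identity \(b(e,e,Ae)=0\) and Agmon's inequality
\(\|e\|_\infty^2\le C\|e\|_2\|Ae\|_2\). Unlike \cite[Theorem~8.1]{G}, the
following argument needs no estimate for \(Au\) and loses nothing in the rate.

\begin{theorem}[Upgrade from \(H\) to \(V\)]
\label{thm:upgrade}
Let \(I\) be bounded on \(L^2\), and suppose that
\(\|e(t)\|_2^2\le C_H\exp(-\gamma(t-t_0))\) for \(t\ge t_0\), where
\(0<\gamma\le\nu\). Then, with \(Q\) depending only on \(\nu\), \(U_1\), and
\(\mu\|I\|\),
\[
  \|\nabla e(t)\|_2^2
  \le\Bigl(\|\nabla e(t_0)\|_2^2+\frac{QC_H}{\nu}\Bigr)
  \exp\bigl(-\gamma(t-t_0)\bigr),
  \qquad t\ge t_0 .
\]
In particular, this applies in Theorems~\ref{thm:main},
\ref{thm:kernel-free}, and~\ref{thm:coarse}.
\end{theorem}

\begin{proof}
Put \(X=\|e\|_2\) and \(Y=\|Ae\|_2\), so that \(X\le Y\) and
\(\|\nabla e\|_2^2\le XY\). By Agmon's inequality and \eqref{eq:lady}, both
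\(\|e\|_\infty\) and \(\|\nabla e\|_4\) are at most \(CX^{1/4}Y^{3/4}\), while
\(\|u\|_4\le U_1\). Therefore
\[
  |b(e,u,Ae)|+|b(u,e,Ae)|\le CU_1X^{1/4}Y^{7/4}.
\]
Pair \eqref{eq:error} with \(Ae\), write \(v=u+e\), and add
\(\nu\|\nabla e\|_2^2\le\nu XY\). Young's inequality gives
\[
  \frac12\frac{d}{dt}\|\nabla e\|_2^2+\nu\|\nabla e\|_2^2
  \le CU_1X^{1/4}Y^{7/4}+(\mu\|I\|+\nu)XY-\nu Y^2
  \le\frac Q2X^2 .
\]
The claim follows from Gronwall's inequality, since \(2\nu-\gamma\ge\nu\).
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

The global dynamics of \(m^\perp\) does not enter the proof of
Theorem~\ref{thm:main}. By \eqref{eq:defect}, the only condition on the
projection field is \(U_0\|\nabla m\|_\infty\le\nu/20\). In particular, the one
threshold \eqref{eq:kappa} serves all constant directions, rational or not, and
involves no small divisors.

We have not optimized the numerical constants. The argument does not treat
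resonant fields with a large shear defect, nor Type-II observations, and it does
not decide whether the logarithm in \eqref{eq:kappa} is necessary.

\end{document}
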